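# The tube method for projection pursuit in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The null distribution of the maximum of a projection pursuit index is determined when the dimension $q$ is proportional to the sample size $n$, with $n/q$ above a constant depending only on the index. The indices covered include the log cosh and Gaussian contrasts of FastICA and Hyvärinen's robust version of the moment index. Their highest local maxima form Poisson processes, and the maximum has Gumbel-type fluctuations of order one. The $p$-value is $1-e^{-\Lambda}+o(1)$, where $\Lambda$ is an exact finite-sample tube formula involving only a univariate normal sample. The main hypothesis is an explicit inequality for the covariance function of the index, and the approximation fails when this inequality is reversed.

## 1 Introduction

### 1.1 Significance of a projection when the dimension is large

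Let $x_1,\dots,x_n$ be observations in $\mathbb R^q$. For a unit vector $h$, let $z(h)$ be the vector of projections $\langle x_t,h\rangle$, standardized to lie on the sphere
$$S=\Big\{z\in\mathbb R^n:\ \sum_t z_t=0,\ \sum_t z_t^2=n\Big\}.$$
Projection pursuit maximizes an index of non-normality, typically of the form
$$I_n(h)=\frac1n\sum_{i=1}^k\Big(\sum_{t=1}^n\varphi_i(z_t(h))\Big)^2 .$$
The normalized Hermite polynomials of degrees 3 and 4 give the moment index of Jones and Sibson [12]. After centering and scaling, $\log\cosh x$ and $e^{-x^2/2}$ give the usual FastICA contrasts [10]. The pair $(xe^{-x^2/2},e^{-x^2/2})$ gives Hyvärinen's robust version of the moment index [9].

To judge whether the best direction reflects real structure, one needs the distribution of $\max_hI_n(h)$ under
$$H_0:\ x_t\sim N_q(\mu,\Sigma)\ \text{ i.i.d.},\qquad\Sigma\text{ nonsingular}.$$
Sun [21] and Kuriki and Takemura [13] fix $q$, pass to a Gaussian random field as $n\to\infty$, and approximate the tail of its maximum by the tube method.

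When $n/q\to\alpha<\infty$, the passage to a Gaussian field is not available. The moment index itself then degenerates. Some observation has leverage at least $q/n$, so every data set has a projection with $z_t^2\ge q$ and kurtosis at least $q^2/n-3$. For robust indices the question remains meaningful. It is the counterpart of the question that the Tracy–Widom law answers for principal components [11].

We answer it for $\alpha>\alpha_0$ by applying the tube method to the non-Gaussian field $I_n$ itself. We do not compute $\alpha_0$, and we do not treat the regime $q/n\to0$.

Section 2 states the results and gives examples. Section 3 summarizes the tools. Section 4 proves the main theorem, and Section 5 proves the converse and a criterion for the hypotheses.

### 1.2 Earlier work

The tube formula goes back to Hotelling [6] and Weyl [25]. For Gaussian fields it agrees with the expected Euler characteristic of the excursion set [22]. Its accuracy at high levels on a fixed manifold was established in [24], and Taylor [23] computed the expected Euler characteristic for functions of Gaussian fields.

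Projection pursuit with $q\asymp n$ was studied by Bickel, Kur and Nadler [3], Montanari and Zhou [17], and Huang, Sellke and Sun [8]. A formula for the free energy of the closely related spherical perceptron is given in [19]. Expected numbers of critical points of empirical risks were studied on the exponential scale in [14, 1]. These works concern leading orders. A $p$-value requires the law of a statistic of order $q$ to precision $o(1)$, and to our knowledge no such law was known for these indices.

The closest results concern Gaussian fields. Subag and Zeitouni [20] proved Poisson and Gumbel limits for the pure spherical $p$-spin model, and we borrow their idea of identifying the limit through a small perturbation. Section 4.1 parallels the complexity computation of [2]. Isolating a critical point by a one-step replica symmetry breaking bound on the bands around it, as in Section 4.3, is an idea of Huang and Sellke [7].

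The main new step is a second moment estimate that is exact up to a factor $1+o(1)$. It rests on the observation that, for two standardized projections, a random permutation of the observations acts like a random rotation.

## 2 Main results

Let $\gamma$ be the standard normal law. We assume throughout that each $\varphi_i$ is real analytic and is even or odd, and that $\varphi_i''$ is a constant plus a Schwartz function. We also assume that $\varphi_1,\dots,\varphi_k$ are orthonormal in $L^2(\gamma)$ and orthogonal to $1,x,x^2$. Orthogonality to $x$ and $x^2-1$ is no restriction, since these functions sum to zero on $S$.

Write $\varphi=(\varphi_1,\dots,\varphi_k)$, $\varphi_\theta=\langle\theta,\varphi\rangle$ and $F(z)=|\sum_t\varphi(z_t)|$. Then $I_n(h)=F(z(h))^2/n$, and $F$ is even. Where $F>0$, put
$$\theta=\frac1F\sum_t\varphi(z_t),\qquad \rho=\frac1n\sum_tz_t\varphi_\theta'(z_t),\qquad b_t=\rho-\varphi_\theta''(z_t),$$
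and let $\Phi$ be the $n\times k$ matrix $(\varphi_i'(z_t))$. The gradient and the negative Hessian of $F$ on $S$ are given by
$$\psi_t=\varphi_\theta'(z_t)-\frac1n\sum_s\varphi_\theta'(z_s)-\rho z_t,\qquad B=\operatorname{diag}(b_t)-\frac1F\Phi(I-\theta\theta^{\mathsf T})\Phi^{\mathsf T}.\tag{2.1}$$
Let $\tau=|\psi|^2/n$ and $T_z=\{\mathbf 1,z,\psi\}^\perp$. Denote by $B|T$ the compression of $B$ to a subspace $T$, and by $\operatorname{tr}_j$ the $j$th elementary symmetric function of the eigenvalues. With $\Omega_j=2\pi^{j/2}/\Gamma(j/2)$, define
$$w(z)=K\,\tau^{-(q-1)/2}\,\frac{\operatorname{tr}_{q-1}(B|T_z)}{\binom{n-3}{q-1}},\qquad K=\frac{\Omega_q\Omega_{n-q-1}}{\Omega_{n-2}}.$$

The first result is a form of the Crofton formula, and is close to the kinematic formula of [23].

**Theorem 2.1.** Suppose that $n/q$ exceeds a constant depending only on $\varphi$, and let $c>0$. Under $H_0$, the expected Euler characteristic of $\{\pm h:I_n(h)\ge c^2\}$ in projective space is
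$$\Lambda(c)=\tfrac12\,\mathbb E\big[w(z)\,\mathbf 1\{F(z)\ge c\sqrt n\}\big],\tag{2.2}$$
where $z$ is uniform on $S$, that is, a standardized univariate normal sample.

For standard normal variables $X,X_r$ with correlation $r$, let $\Xi(r)=\mathbb E\,\varphi(X)\varphi(X_r)^{\mathsf T}$. This is a power series with positive semidefinite coefficients and no terms of degree below 3. For a unit vector $\theta$, put
$$\xi_\theta(r)=\theta^{\mathsf T}\Xi(r)\theta,\qquad p_\theta=\xi_\theta'(1),\qquad d_\theta=\xi_\theta''(1).$$
Let $J(t)=-\log(1-t)-t$. The function $tJ'(t)/J(t)$ increases from $2$ to $\infty$ on $(0,1)$. Hence we can define $\kappa_\theta,m_\theta,\sigma_\theta,f_\theta$ by
$$\frac{\kappa_\theta J'(\kappa_\theta)}{J(\kappa_\theta)}=p_\theta,\qquad m_\theta=\sqrt{J(\kappa_\theta)},\qquad\sigma_\theta=\frac{m_\theta(1-\kappa_\theta)}{\kappa_\theta},\qquad f_\theta=m_\theta+\sigma_\theta p_\theta .$$
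Let $\theta_*$ be a top unit eigenvector of $\Xi'(1)$. We write $\xi,p,d,\kappa,m,\sigma,f_*$ for the values at $\theta_*$. The hypotheses are:

- **(A1)** The largest eigenvalue of $\Xi'(1)$ is simple.
- **(A2)** $\sigma_\theta^2d_\theta<1$ for every unit vector $\theta$.
- **(A3)** $\xi(r)<J(\kappa r)/J(\kappa)$ for $0<r<1$.

In the language of spin glasses, (A3) says that $\xi$ is strictly one-step replica symmetry breaking.

By (A1), $\varphi_{\theta_*}$ is even or odd. If it is even, a direction has *type* $+$ or $-$ according to the sign of $\sum_t\varphi_{\theta_*}(z_t)$. If it is odd, all directions have the single type $+$. Put
$$\lambda=\sqrt{q/n}.$$
Our main theorem is the following.

**Theorem 2.2.** Assume (A1)–(A3). There are $\alpha_0,\delta_0>0$, depending only on $\varphi$, such that the following hold under $H_0$ when $n\to\infty$ and $n/q\to\alpha\in(\alpha_0,\infty)$.

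(i) For each type $j$ there are analytic functions $f_j(\lambda)=f_*+O(\lambda)$ and $m_j(\lambda)=m+O(\lambda)$, defined by (4.5), and numbers $c_{n,j}=f_j\sqrt q+O(n^{-1/2}\log n)$, with the following property. As $\pm h$ ranges over the critical directions of type $j$, the points
$$m_j\sqrt q\,\big(\sqrt{I_n(h)}-c_{n,j}\big)$$
converge on $(-\infty,\infty]$ to a Poisson process with intensity $e^{-x}dx$. The processes of different types are asymptotically independent. In particular, uniformly in $c>0$,
$$\mathbb P\Big(\max_hI_n(h)<c^2\Big)=\exp\Big(-\sum_je^{-m_j\sqrt q\,(c-c_{n,j})}\Big)+o(1).$$

(ii) Uniformly in $c\ge(f_*-\delta_0)\sqrt q$,
$$\mathbb P\Big(\max_hI_n(h)\ge c^2\Big)=1-e^{-\Lambda(c)}+o(1).\tag{2.3}$$

Thus $1-e^{-\Lambda}$, evaluated at the observed maximum, is an asymptotically uniform $p$-value. Apart from the case of equality, (A3) cannot be weakened.

**Theorem 2.3.** Assume (A1) and (A2), and suppose that $\xi(r)>J(\kappa r)/J(\kappa)$ for some $r\in(0,1)$. Let $c=(f_*-\delta_1)\sqrt q$ with $\delta_1>0$ small. For all sufficiently large $\alpha$, we have $\mathbb P(\max_hI_n(h)\ge c^2)\to0$, whereas $\Lambda(c)\to\infty$.

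This happens, for instance, when $k=1$ and $\xi$ is $C^2$-close to $(r^3+r^N)/2$ with $N$ large. For the usual indices, a linear inequality verifies the hypotheses.

**Proposition 2.1.** If $\Xi''(1)\preceq8\,\Xi'(1)-16I$, then (A2) and (A3) hold.

| function, before orthonormalization | $p$ | $d$ | $8p-16$ |
|---|---|---|---|
| $e^{-x^2/2}$ | 4.54 | 17.5 | 20.3 |
| $xe^{-x^2/2}$ | 3.85 | 13.3 | 14.8 |
| $\log\cosh x$ | 4.33 | 15.4 | 18.7 |

In the first row $\xi(r)$ is proportional to $(4-r^2)^{-1/2}-\frac12-\frac{r^2}{16}$, and in the second to its derivative. The third row is obtained by one-dimensional quadrature. For Hyvärinen's two-term index, $\Xi$ is diagonal and is described by the first two rows. Theorem 2.2 therefore applies to this index and to both FastICA contrasts.

**Remark 2.1.** Let $k=1$, let $\varphi$ be even, and put $V=m\varphi+\sigma(x\varphi'-\varphi'')$. Expanding (4.4) to first order in $\lambda$ gives
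$$f_\pm=f_*\pm\frac\lambda m\int\Big(\frac{V^3}6-\frac{V\varphi'^2}{2p}-\frac{\sigma^2V\varphi''^2}2-\frac{\sigma^3\varphi''^3}3\Big)d\gamma+O(\lambda^2).$$
For the Gaussian contrast, quadrature gives $f_\pm\approx1.85\pm1.0\,\lambda$. By (3.5), the maximum of the limiting Gaussian field is at most $(f_*+o(1))\sqrt q$. A test calibrated by that field therefore has size tending to one for every large fixed $\alpha$.

## 3 Summary of the tools

From now on $C$ and $c$ denote positive constants depending only on $\varphi$, as do the constants in terms such as $O(\lambda)$. The symbols $o(1)$, $O(1)$, $O(1/n)$, $n^{O(1)}$ and the like refer to $n\to\infty$ with $\alpha$ fixed. "With high probability" means with probability $1-o(1)$. Uniform statements are proved along arbitrary sequences, so bounded parameters may be assumed to converge.

### 3.1 Standardized samples

The *overlap* of $z^1,z^2\in S$ is $r=\langle z^1,z^2\rangle/n$. Let $\gamma_r$ be the standard bivariate normal law with correlation $r$.

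**Lemma 3.1.** (a) Let $z$ be uniform on $S$ and $\bar\gamma=\gamma$. Alternatively, let $z$ be a uniform pair with overlap $r\in[-\frac12,\frac12]$ and $\bar\gamma=\gamma_r$. Suppose that $|\nabla G(x)|\le C(1+|x|)$ and $\int e^Gd\bar\gamma<\infty$.

Let $Z$ be an i.i.d. sample from the law proportional to $e^G\bar\gamma$. Let $z(Z)$ be its affine standardization to the mean and covariance of $\bar\gamma$, and $\mathcal M$ the event that its sample mean and covariance are within $C/n$ of these values. Then, for every measurable set $A$,
$$\mathbb E\big[e^{\sum_tG(z_t)}\mathbf 1_A(z)\big]=n^{O(1)}\Big(\int e^Gd\bar\gamma\Big)^n\,\mathbb P\big(z(Z)\in A,\ \mathcal M\big).\tag{3.1}$$

(b) Let $\psi_\theta(z)$ be the vector in (2.1) with an arbitrary unit vector $\theta$. For $z$ uniform on $S$, $n\ge C$ and $\epsilon\le c$,
$$\mathbb P\big(\min_\theta|\psi_\theta(z)|\le\epsilon\sqrt n\big)\le\epsilon^{cn}.$$

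*Proof.* (a) For a normal sample, $z(Z)$ is uniform and independent of $\mathcal M$, and $\mathbb P(\mathcal M)\ge n^{-C}$. On $\mathcal M$, standardization changes $\sum_tG(Z_t)$ by $O(1)$.

(b) The functions $\varphi_\theta'-a-bx$ with $|\theta|=1$ and $|a|,|b|\le C$ form a compact family of nonzero analytic functions. Their $\epsilon$-sublevel sets in $[-3,3]$ thus have measure at most $C\epsilon^c$. Write $z=z(Z)$ with $Z$ normal. Independently of $z$, we have $|Z-z|\le2\epsilon\sqrt n$ with probability at least $c\epsilon^2$.

If also $\min_\theta|\psi_\theta|\le\epsilon\sqrt n$, then some member of an $\epsilon$-net of the family has modulus at most $C\epsilon$ at $n/2$ points $Z_t\in[-3,3]$. This has probability at most $(C/\epsilon)^{k+2}2^n(C\epsilon^c)^{n/2}$. ∎

### 3.2 Kac–Rice formulas and proof of Theorem 2.1

Under $H_0$, the column space $L$ of the centered data is a uniform $q$-dimensional subspace of $\mathbf 1^\perp$. The map $h\mapsto z(h)$ is a diffeomorphism onto $L\cap S$. Critical points will always be those of $F$ on $L\cap S$ with $F>0$.

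For large $n/q$, Lemma 3.1(b) gives $\mathbb E\tau^{-q}\le C^q$. Covering $L\cap S$ by $(C/\epsilon)^q$ balls of radius $\epsilon\sqrt n$ also shows that $\psi$ almost surely does not vanish on it.

Let $\mathbb P_z$ be the law of $L=\mathbb Rz\oplus L'$, where $L'$ is a uniform $(q-1)$-dimensional subspace of $T_z$. Put $H=B|L'$. The area formula gives, for $G\ge0$,
$$\mathbb E\sum_{z\text{ critical}}G(z,L)=K\,\mathbb E\big[\tau^{-(q-1)/2}\,\mathbb E_z(|\det H|\,G)\big],\tag{3.2}$$
where $z$ is uniform on the right. Indeed, $L\cap S$ has volume $\Omega_qn^{(q-1)/2}$. Given $z\in L$, the gradient is the projection of $\psi$ on a uniform $(q-1)$-dimensional subspace of an $(n-2)$-dimensional space. Its density at zero is $(\Omega_{n-q-1}/\Omega_{n-2})|\psi|^{-(q-1)}$.

By Sard's theorem, all critical points are almost surely nondegenerate. By Morse theory, the Euler characteristic of $\{F\ge u\}$ is the sum of $\operatorname{sgn}\det H$ over the critical points in it. Since $\mathbb E_z\det H=\operatorname{tr}_{q-1}(B|T_z)/\binom{n-3}{q-1}$, Theorem 2.1 follows. ∎

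We also need a two-point formula. For non-parallel $z^1,z^2\in L\cap S$, let $e_i$ be the unit tangent vector at $z^i$ pointing to the other point. On $(L\cap S)^2$ consider the vector field
$$\mathbf v=\big(\operatorname{grad}F(z^1)-\eta_1e_1,\ \operatorname{grad}F(z^2)-\eta_2e_2\big),\qquad\eta_1,\eta_2\in\mathbb R.$$
At a zero of $\mathbf v$ we have $\eta_i=\langle\psi^i,e_i\rangle$. Let $R$ be the cosine of the angle between the two vectors $\psi^i-\eta_ie_i$. For $G\ge0$ supported where these vectors are linearly independent, the area formula gives
$$\iint\mathbb E\sum_{\mathbf v=0}G\;d\eta_1d\eta_2=K^2\,\mathbb E\big[(\tau_1\tau_2)^{-(q-1)/2}\,Q\;\mathbb E_{12}(|\det\nabla\mathbf v|\,G)\big].\tag{3.3}$$
On the right, $z^1,z^2$ are independent and uniform on $S$. Under $\mathbb P_{12}$, $L=\operatorname{span}(z^1,z^2)\oplus L''$ with $L''$ uniform of dimension $q-2$ in $\{\mathbf 1,z^1,z^2,\psi^1,\psi^2\}^\perp$. The kernel is
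$$Q=(2\pi+o(1))\,\lambda\sqrt{(1-\lambda^2)\tau_1\tau_2}\;(1-r^2)^{-\frac{n-q-1}2}\Big[(1-R^2)\prod_i\Big(1-\frac{\eta_i^2}{n\tau_i}\Big)\Big]^{-\frac{q-2}2}.\tag{3.4}$$

To check (3.4), note that the overlap in dimension $N$ has density $(\Omega_{N-1}/\Omega_N)(1-r^2)^{(N-3)/2}$. We use the ratio of these densities for $N=q$ and $N=n-1$. The projections of $\psi^1,\psi^2$ on a uniform $(q-2)$-dimensional subspace of $\{\mathbf 1,z^1,z^2\}^\perp$ have joint density at zero
$$\frac{\Omega_{n-q-1}\Omega_{n-q-2}}{\Omega_{n-3}\Omega_{n-4}}\Big[(1-R^2)\prod_i(n\tau_i-\eta_i^2)\Big]^{-(q-2)/2}.$$
Finally, $\Omega_{N-1}/\Omega_N\sim\sqrt{N/2\pi}$.

### 3.3 Random compressions

Let $U$ be a uniform subspace of dimension $q-O(1)$ in a space of dimension $n-O(1)$, with projection $P$. Let $g$ be smooth. All matrices here are symmetric with bounded norm.

**(R1)** A function of $P$ that is $M$-Lipschitz in Hilbert–Schmidt norm is sub-Gaussian about its mean, with scale $CM/\sqrt n$ [15]. In particular, $\operatorname{tr}g(A|U)$ has sub-Gaussian fluctuations of order one.

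**(R2)** $P$ is asymptotically free from deterministic matrices with convergent joint moments. If the limiting spectral law of $A$ has free cumulants $k_j$, then that of $A|U$ has free cumulants $\alpha^{1-j}k_j$ [16, 18].

**(R3)** Suppose that the joint moments of $A_1,A_2$ converge and that $\lim n^{-1}\operatorname{tr}A_1^iA_2^j$ factorizes for all $i,j$. Then the centered variables $\operatorname{tr}g(A_i|U)$ converge to *independent* normal variables. Each variance depends only on $g$, $\alpha$ and the limiting spectral law of $A_i$.

This follows from the real second order freeness of $P$ and $\{A_1,A_2\}$ [16]. Write $^\circ$ for the traceless part. That theorem makes the centered traces $\operatorname{tr}(P^\circ C_1^\circ\cdots P^\circ C_j^\circ)$ jointly normal in the limit, where the $C$'s are powers of the $A_i$. Each limiting covariance is a sum of products containing a factor $\lim n^{-1}\operatorname{tr}C^\circ C'^\circ$, with $C$ from one word and $C'$ from the other. Expanding $\operatorname{tr}(PA_i)^j$ in these words proves (R3) for polynomials. Approximation in $C^1$ and (R1) give the general case.

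**(R4)** If $A-\tilde A$ has bounded rank, then $\operatorname{tr}g(A)-\operatorname{tr}g(\tilde A)=O(\|A-\tilde A\|)$. On such pairs, this difference is $O(1)$-Lipschitz in operator norm. Both facts follow by writing it as $\int_0^1\operatorname{tr}[g'(\tilde A+s(A-\tilde A))(A-\tilde A)]\,ds$.

### 3.4 Gaussian maxima and permutation statistics

Let $\zeta(t)=\sum_{j\ge1}\zeta_jt^j$ with $\zeta_j\ge0$ and $\zeta'(1)<\infty$. Let $\mathcal P(\zeta)$ be the limit of $q^{-1/2}\,\mathbb E\max$ for the centered Gaussian field on $\mathbb S^{q-1}$ with covariance $\zeta(\langle h,h'\rangle)$. For every $s>0$ and bounded nondecreasing $\mathsf m\ge0$, Chen and Sen [5, Theorem 1] give
$$2\mathcal P(\zeta)\le s\zeta'(1)+\int_0^1\zeta'(t)\,\mathsf m(t)\,dt+\int_0^1\frac{dt}{s+\int_t^1\mathsf m}.\tag{3.5}$$
Their decay assumption on $\zeta_j$ is removed by truncation, since $\mathcal P(\zeta)\le\sqrt{\zeta'(1)}$ by the Sudakov–Fernique inequality.

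Let $(a_{st})$ be an array with zero row and column sums, and let $\pi$ be a uniform permutation. Suppose that $Y=\sum_ta_{t\pi(t)}$ has variance one, and put $\epsilon=\max|a_{st}|$. By Chen, Fang and Shao [4, (4.1)],
$$\mathbb P(Y\ge x)=\gamma([x,\infty))\,\big(1+O(\epsilon(1+x^3))\big),\qquad0\le x\le\epsilon^{-1/3}.\tag{3.6}$$

## 4 Proof of Theorem 2.2

Let $\delta$ and $r_0$ be sufficiently small constants depending only on $\varphi$. We then choose $\delta_0$, and finally take $\lambda$ small. Put $l=\log(1/\lambda)$.

### 4.1 Localization of the high critical points

Let $g$ be an orthonormal basis, in $L^2(\gamma)$, of the span of the functions $\varphi_i,\varphi_i',\varphi_i'',x\varphi_i',\varphi_i'\varphi_j'$ after their projections on $1,x,x^2$ are removed. Each component of $g$ is a quadratic polynomial plus a Lipschitz function, and has bounded second derivative. With $\mathcal L\varphi=x\varphi'-\varphi''$, put
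$$y(z)=\frac1{\lambda n}\sum_tg(z_t),\qquad f=\frac F{\lambda n},\qquad a=\frac1{\lambda n}\sum_tb_t=\frac1{\lambda n}\sum_t\mathcal L\varphi_\theta(z_t).$$
We identify a vector $y$ with the function $\langle y,g\rangle$. Then $\theta$, $f=\langle y,\varphi_\theta\rangle$ and $a=\langle y,\mathcal L\varphi_\theta\rangle$ are functions of $y$, while $\rho$ and $\tau$ are functions of $(y,\lambda)$.

Let $y_\theta=m_\theta\varphi_\theta+\sigma_\theta\mathcal L\varphi_\theta$ and $y_*=y_{\theta_*}$. The definitions give
$$\sigma_\theta^2p_\theta=1-\kappa_\theta,\qquad m_\theta\sigma_\theta p_\theta=\kappa_\theta,\qquad m_\theta f_\theta=m_\theta^2+\kappa_\theta=-\log(1-\kappa_\theta).\tag{4.1}$$
Also $\langle\varphi_\theta,\mathcal L\varphi_\theta\rangle=p_\theta$ and $|\mathcal L\varphi_\theta|^2=p_\theta+d_\theta$. Hence $a_\theta:=\langle y_\theta,\mathcal L\varphi_\theta\rangle=1/\sigma_\theta+\sigma_\theta d_\theta$. Completing the square, we obtain for $\theta=\theta(y)$
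$$-\frac12-\frac12\log p_\theta+\sigma_\theta a-\frac{\sigma_\theta^2d_\theta}2-\log\sigma_\theta-\frac{|y|^2}2=-m_\theta(f-f_\theta)-\frac{|y-y_\theta|^2}2.\tag{4.2}$$
The derivative of $f_\theta$ with respect to $\kappa_\theta$ is positive, because $(2-t)J(t)>t^2$. So (A1) gives $f_*-f_\theta\ge c\min_\pm|\theta\mp\theta_*|^2$.

Let $\mu_z$ be the empirical law of the coordinates of $z$, and $W_2$ the Wasserstein distance. Define
$$\mathcal W=\{z:W_2(\mu_z,\gamma)\le\lambda l\},\qquad\mathcal N_\pm=\{z\in\mathcal W:|y(z)\mp y_*|\le\delta\},\qquad\mathcal N=\mathcal N_+\cup\mathcal N_-.$$

**Lemma 4.1.** The expected number of critical points outside $\mathcal N$ with $f\ge f_*-\delta_0$ is exponentially small.

*Proof.* By Stirling's formula, $K=(e/\lambda^2)^{q/2}e^{O(q\lambda^2)}$. Concentration on $S$ gives $\mathbb P(\mathcal W^c)\le e^{-cql^2}$. Since $\|B\|\le C/\lambda$ and $\mathbb E\tau^{-q}\le C^q$, the Cauchy–Schwarz inequality disposes of $\mathcal W^c$ in (3.2).

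On $\mathcal W$ we have $|y|\le Cl$, $\tau=p_\theta+O(\lambda l)$ and $n^{-1}\sum b_t^2=d_\theta+O(\lambda l)$. By (R2), as $\lambda\to0$, the limiting spectral law of $H/\lambda-aI$ approaches the semicircle law of variance $d_\theta$. Let $U_\theta(a)$ be the integral of $\log|a-\cdot|$ against that law. Truncating the logarithm from below and using (R1), we get
$$\mathbb E_z|\det H|\le\lambda^q\exp\{q(U_\theta(a)+\epsilon_\lambda)\},$$
where $\epsilon_\lambda$ denotes a quantity tending to zero with $\lambda$.

The function $U_\theta$ is $C^1$ and satisfies $U_\theta''\le1/(2d_\theta)$. By (A2), $U_\theta(a_\theta)=\sigma_\theta^2d_\theta/2-\log\sigma_\theta$ and $U_\theta'(a_\theta)=\sigma_\theta$. Since $d_\theta\ge2p_\theta$,
$$\frac{(a-a_\theta)^2}{4d_\theta}\le\frac{p_\theta+d_\theta}{4d_\theta}|y-y_\theta|^2\le\frac38|y-y_\theta|^2 .$$

By (3.1) and Chernoff's bound, $y(z)$ lies within $\lambda$ of a given $y$ with probability at most $\exp\{-q(|y|^2/2-\epsilon_\lambda)\}$. By (4.2), this ball contributes to (3.2) at most
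$$\exp\big\{q\big(-m_\theta(f-f_\theta)-|y-y_\theta|^2/8+\epsilon_\lambda\big)\big\}.$$
In the region considered, the exponent is at most $q(C\delta_0-c\delta^2+\epsilon_\lambda)<0$. The number of balls needed does not grow with $n$. ∎

### 4.2 Evaluation of the tube formula

Put
$$\Psi_z(s)=\frac1q\sum_t\log(1+\lambda sb_t)-\log s,\qquad\Theta_0=\frac{(1-\lambda^2)\log(1-\lambda^2)}{2\lambda^2}.$$
Minima over $s$ are taken in a small fixed real neighborhood of $\sigma$.

**Lemma 4.2.** Uniformly on $\mathcal N$, $w(z)$ is positive and
$$w(z)=n^{O(1)}\exp\big\{q\big(\Theta_0-\tfrac12\log\tau+\min_s\Psi_z(s)\big)\big\}.\tag{4.3}$$

*Proof.* Stirling's formula gives $K\lambda^{-q}/\binom{n-3}{q-1}=n^{O(1)}e^{q\Theta_0}$. By Cauchy's formula,
$$\operatorname{tr}_{q-1}(B|T_z)=\frac1{2\pi i}\oint\frac{\det(I+\lambda sB|T_z)}{(\lambda s)^{q-1}}\,\frac{ds}s.$$
On $\mathcal N$ we have $\lambda\|B\|\le p/f_*+C(\delta+\lambda l)<1/\sigma-c$. By eigenvalue interlacing, $\log\det(I+\lambda sB|T_z)-\sum_t\log(1+\lambda sb_t)$ is therefore uniformly bounded on a disc slightly larger than $|s|\le\sigma$. It is analytic there and real on the real axis.

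Near the circle $|s|=\sigma$, $\Psi_z$ is close to $a_{\theta_*}s-ds^2/2-\log s$. This function has a critical point at $\sigma$, with second derivative $\sigma^{-2}-d>0$. Its real part at $\sigma e^{i\omega}$ is strictly increasing in $\cos\omega$, with derivative $1+\sigma^2d(1-2\cos\omega)>0$. Both properties persist for $\Psi_z$ on the circle through its own critical point. Laplace's method on that circle gives (4.3). ∎

For $y$ near $\pm y_*$, let $b_y(x)=\rho-\varphi_\theta''(x)$. Tilt $(1+\lambda sb_y)\gamma$ by the exponential of a linear combination of $1,x,x^2,g$, so as to obtain a law $\nu_{y,s}$ with mean 0, variance 1 and $\int g\,d\nu_{y,s}=\lambda y$. By the implicit function theorem, the coefficients are analytic in $(y,s,\lambda)$ and of size $O(\lambda)$. The density of $\nu_{y,s}$ is $1+\lambda y+O(\lambda^2)$ in $L^2(\gamma)$. Define
$$\Theta(y,s)=\Theta_0-\frac12\log\tau-\log s+\frac1{\lambda^2}\int\Big(\log(1+\lambda sb_y)-\log\frac{d\nu_{y,s}}{d\gamma}\Big)d\nu_{y,s}.\tag{4.4}$$
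Since $\int b_y\,d\nu_{y,s}=\lambda a$, the integral equals $\lambda^2(sa-s^2d_\theta/2-|y|^2/2)+O(\lambda^3)$. Thus $\Theta$ is analytic across $\lambda=0$ and strictly convex in $s$. Let $s(y)$ be the minimizer, and write $\Theta(y)=\Theta(y,s(y))$, $\nu_y=\nu_{y,s(y)}$ and $D_y=d\nu_y/d\gamma$.

At $\lambda=0$, take $s=\sigma_\theta$ and use (4.2). Since $m_\theta-m=O(|\theta\mp\theta_*|^2)$, we get
$$\Theta(y)+m(f-f_*)\le-c|y\mp y_*|^2$$
near $\pm y_*$, with equality at $\pm y_*$. The implicit function theorem now gives analytic solutions $y_\pm=\pm y_*+O(\lambda)$ and $m_\pm=m+O(\lambda)$ of
$$\Theta(y_\pm)=0,\qquad\nabla\Theta(y_\pm)+m_\pm\nabla f(y_\pm)=0;\qquad\text{we put }f_\pm=f(y_\pm).\tag{4.5}$$
For $|y\mp y_*|\le2\delta$, it follows that
$$-C|y-y_\pm|^2\le\Theta(y)+m_\pm(f(y)-f_\pm)\le-c|y-y_\pm|^2.\tag{4.6}$$

Let $\mathcal N^j$ be the set of points of type $j$ in $\mathcal N$. In the odd case, $z\mapsto-z$ exchanges $\mathcal N_+$ and $\mathcal N_-$, so their constants agree. Put
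$$A_j(u)=\tfrac12\mathbb E\big[w(z);\ z\in\mathcal N^j,\ F\ge u\big],\qquad u_j=\lambda nf_j,\qquad\beta_j=\lambda m_j.$$
Call $z\in\mathcal N_\pm$ *typical* if $\max_t|z_t|\le\log n$ and $W_2(\mu_z,\nu_{y_\pm})\le\epsilon_n$, where $\epsilon_n\to0$ sufficiently slowly.

**Lemma 4.3.** Uniformly for $|u-u_j|\le\sqrt n$,
$$\log A_j(u)=-\beta_j(u-u_j)+O(\log n).\tag{4.7}$$
The atypical points contribute $o(A_j(u))$ to $A_j(u)$.

*Proof.* Divide the range of $y$ into $n^{O(1)}$ cells of diameter $1/n$. If $z\in\mathcal N$ and $|y(z)-y|=O(1/n)$, then taking $s=s(y)$ in (4.3) gives
$$w(z)\le n^{O(1)}e^{q\Theta(y)}\prod_tD_y(z_t).\tag{4.8}$$
Together with (3.1) and (4.6), this proves the upper bound in (4.7).

Cells with $|y-y_\pm|\ge n^{-1/4}$ carry an additional superpolynomially small factor. For the other cells, a sample from $\nu_y$ is atypical with superpolynomially small probability, because $\nu_y$ is uniformly log-concave. It remains to prove the lower bound in (4.7).

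Choose $y=y_\pm+O(n^{-1/2})$ with $\lambda nf(y)$ exceeding $u$ by a large constant. By strict convexity of $\Psi_z$, the reverse of (4.8) holds whenever $\Psi_z'(s(y))^2=O(n^{-1}\log n)$. Stationarity of (4.4) in $s$ says that $\Psi_Z'(s(y))$ has mean zero for a sample $Z$ from $\nu_y$. By Hoeffding's inequality, this condition can be made to fail with probability below any prescribed power of $1/n$.

The sums of $x,x^2,g$ over $Z$ are within $O(1)$ of their means with probability at least $n^{-C}$. To see this, split the sample into $O(\log n)$ blocks whose sizes $n_i$ halve down to a constant. If the centered sum is at most $\sqrt{n_i}$ after block $i$, the central limit theorem makes it at most $\sqrt{n_{i+1}}$ after the next block, with probability bounded below. The lower bound now follows from (3.1) and (4.6). ∎

### 4.3 Isolation of the high critical points

Fix $z\in\mathcal W$ and work under $\mathbb P_z$. Let $\mu_{z,v}$ be the empirical law of the pairs $(z_t,v_t)$. Its $W_2$-distance from $\gamma\otimes\gamma$ is $n^{-1/2}$-Lipschitz in $v$. For uniform $v\in T_z\cap S$, this distance has mean at most $\lambda l+o(1)$. Concentration and a $\lambda$-net show that, with high probability,
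$$W_2(\mu_{z,v},\gamma\otimes\gamma)\le2\lambda l\qquad\text{for all }v\in L'\cap S.\tag{4.9}$$
Testing against the Lipschitz function $(|x|-l/2)_+$ in $L^2$, and then truncating at radius $l$, we obtain
$$\int_{|x|>l}|x|^2d\mu_{z,v}\le C\lambda^2l^2,\qquad\Big|\int G\,d(\mu_{z,v}-\gamma\otimes\gamma)\Big|\le\lambda l^C.\tag{4.10}$$
The second bound holds for any $G$ of quadratic growth with polynomially bounded gradient.

**Lemma 4.4.** Let $G(x,v)$ be smooth with polynomially bounded derivatives, $|\partial_vG|\le C(1+|x|+|v|)$ and $|\partial_v^2G|\le C$. Obtain $\tilde G$ from $G$ by removing, in $L^2(\gamma\otimes\gamma)$, its projection on the functions of $x$ and on
$$v,\qquad xv,\qquad\varphi_{\theta(z)}'(x)v,\qquad v^2-1.$$
Let $\zeta(s)=\mathbb E\,\tilde G(X,Y)\tilde G(X,Y_s)$, where $X\sim\gamma$ is independent of $(Y,Y_s)\sim\gamma_s$. With high probability,
$$\max_{v\in L'\cap S}\frac1{\lambda n}\sum_t\big[G(z_t,v_t)-\mathbb EG(z_t,Y)\big]\le\mathcal P(\zeta)+\lambda^{1/4}.$$

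*Proof.* On $L'\cap S$ the sum equals $\sum_t\tilde G(z_t,v_t)$. Let $\Gamma$ be a standard normal $n\times(q-1)$ matrix and $\Pi$ the projection on $T_z$. We may write $v=\sqrt n\,\Pi\Gamma h/|\Pi\Gamma h|$ with $|h|=1$.

With high probability, uniformly in $h$, the difference $\Gamma h-v$ is a combination of $\mathbf 1,z,\varphi_\theta'(z),v$ with coefficients $O(\lambda)$. Gaussian integration by parts shows that $\partial_v\tilde G$ is orthogonal to $1,x,\varphi_\theta'(x),v$. By Taylor's formula and (4.10), replacing $v$ by $\Gamma h$ therefore costs at most $n\lambda^2l^C$. At the same cost we discard the terms with $|z_t|>l$ and restrict $h$ to a $\lambda^2$-net, of cardinality at most $e^{Cql}$.

The remaining terms $G_t(h)=\tilde G(z_t,(\Gamma h)_t)$ are independent and centered, with subexponential norms at most $Cl$. Replace the maximum by $b^{-1}\log\sum_h\exp(b\sum_tG_t(h))$ with $b=\lambda^{2/3}$. This costs at most $Cql/b$.

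Next replace each $G_t$ in turn by a Gaussian field with the same covariance. The term $t$ contributes $b^{-1}\log M$, where $M$ is an average of $e^{bG_t(h)}$ with weights independent of $G_t$. We have
$$\big|\log M-(M-1)+\tfrac12(M-1)^2\big|\le|M-1|^3(1+1/M).$$
By Jensen's inequality, the covariance thus determines $\mathbb E\log M$ up to an error $b^3l^C$. All the replacements together cost at most $nb^2l^C$.

By (4.10), the resulting covariance is within $n\lambda l^C$ of $n\zeta(\langle h,h'\rangle)$. Correcting it by Gaussian interpolation costs at most $bn\lambda l^C$. The total error in expectation is at most $n\lambda^{4/3}l^C$. The smoothed maximum has variance $O(n)$ by the Efron–Stein inequality, and the lemma follows. ∎

**Lemma 4.5.** There is $c_0>0$ such that, for $z\in\mathcal N$, with high $\mathbb P_z$-probability $H\succeq2c_0\lambda I$ and no other critical point lies within angle $\lambda^{1/20}$ of $z$.

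*Proof.* For $v\in L'\cap S$, (2.1) gives
$$-\frac{v^{\mathsf T}Bv}{\lambda n}\le-a+\max_{\upsilon\in\mathbb R^k}\Big\{\frac1{\lambda n}\sum_t\big[\varphi_\theta''(z_t)(v_t^2-1)+2\langle\upsilon,\varphi'(z_t)\rangle v_t\big]-f|\upsilon|^2\Big\}.$$
With high probability $|\Phi^{\mathsf T}v|\le C\lambda n$ for all such $v$, so $\upsilon$ may be restricted to a bounded $\lambda$-net. Lemma 4.4 applies with $\zeta'(1)\le4d_\theta+4p|\upsilon|^2$. By (3.5) with $\mathsf m=0$, for any $s>0$ the right side is at most
$$-a+\frac1s+sd_\theta+\max_\upsilon\,(sp-f)|\upsilon|^2+C\lambda^{1/4}.$$
Take $s$ slightly larger than $\sigma$. Then $sp<f_*$, and $1/s+sd<a_{\theta_*}$ by (A2). This proves the bound on $H$.

Let $\mathbf f(\omega)=\sum_t\varphi(z_t\cos\omega+v_t\sin\omega)$. Its first two derivatives are the sums of $\varphi'(x)v$ and of $G=\varphi''(x)v^2-x\varphi'(x)$ over the pairs $(z_t,v_t)$ rotated by $\omega$. Both functions have Gaussian mean zero, so $|\mathbf f'|,|\mathbf f''|\le n\lambda l^C$ by (4.10).

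Cut off $G$ smoothly and radially at radius $l$. The difference between the cut-off function and its rotation has Gaussian mean zero and Lipschitz constant at most $|\omega|l^C$. By (4.9) and (4.10),
$$|\mathbf f''(\omega)-\mathbf f''(0)|\le n\lambda l^C(|\omega|+\lambda).$$
Since $|\mathbf f(0)|\asymp\lambda n$, the second derivative of $|\mathbf f|$ changes by at most $n\lambda^{21/20}l^C$ for $|\omega|\le\lambda^{1/20}$. It therefore stays negative along every geodesic from $z$ in this range. ∎

**Lemma 4.6.** For typical $z$, with high $\mathbb P_z$-probability, every $z'\in L\cap S$ whose overlap with $z$ satisfies $r_0\le|r|\le\cos\lambda^{1/20}$ has $f(z')\le f_*-c\lambda^{1/5}$.

*Proof.* By symmetry assume that $z\in\mathcal N_+$ and $r>0$. For $r$ and unit vectors $\vartheta$ in fine finite nets, apply Lemma 4.4 to $G=\varphi_\vartheta(rx+\sqrt{1-r^2}\,v)$. Put $\bar\xi(r)=\vartheta^{\mathsf T}\Xi(r)\theta_*$.

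Since $D_{y_+}=1+\lambda y_*+O(\lambda^2)$, the mean $(\lambda n)^{-1}\sum_t\mathbb EG(z_t,Y)$ is $m\bar\xi(r)+\sigma r\bar\xi'(r)+O(\lambda)$. Up to $O(\lambda)$ in its linear coefficient,
$$\zeta(s)=\xi_\vartheta(r^2+(1-r^2)s)-\xi_\vartheta(r^2)-(1-r^2)\bar\xi'(r)^2s/p.$$
Use (3.5) with $s=\sigma/(1-r^2)$ and $\mathsf m=m\mathbf 1_{[r/(1+r),1]}$. Write $D=\sigma+m(1-r)=m(1-\kappa r)/\kappa$. The mean plus $\mathcal P(\zeta)$ is then, up to $O(\lambda)$, at most
$$m\bar\xi+\sigma r\bar\xi'+\frac12\Big[\sigma p_\vartheta+m-m\xi_\vartheta(r)-\frac{D\bar\xi'^2}p+\frac{r(1-r)}D+\frac1m\log\frac D\sigma\Big].$$

Now $p_\vartheta\le p$, and $2\bar\xi-\xi_\vartheta\le\xi$ because $\Xi(r)\succeq0$. Maximizing over $\bar\xi'$ gives $\sigma r\bar\xi'-D\bar\xi'^2/(2p)\le(1-\kappa)r^2/(2D)$. By (4.1), the bound becomes
$$f_*-\frac m2\Big[\frac{J(\kappa r)}{J(\kappa)}-\xi(r)\Big].$$
The bracket is positive on $(0,1)$ by (A3). At $r=1$ it vanishes with its first derivative, and its second derivative is $\sigma^{-2}-d>0$. In our range it is therefore at least $c(1-r)^2\ge c\lambda^{1/5}$, which dominates the error $C\lambda^{1/4}$. ∎

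Call a critical point *good* if it is typical and satisfies (4.9) and the conclusions of Lemmas 4.5 and 4.6. Typical points have $f=f_*+O(\lambda)$. Hence two distinct, non-antipodal good points have $|r|\le r_0$. By (4.10), the cosine of the angle between their gradients has modulus at most $Cr_0^2+\lambda l^C\le1/2$.

Let $\log_*$ be a smooth function with $\log_*x\ge\log|x|$ everywhere and $\log_*x=\log x$ for $x\ge c_0\lambda$. Put $W=\operatorname{tr}\log_*H$. By (R1), $e^W/\mathbb E_ze^W$ is bounded in $L^2(\mathbb P_z)$. Events of small $\mathbb P_z$-probability are therefore negligible under the weight $|\det H|\le e^W$. Uniformly on $\mathcal N$, this gives
$$w(z)\sim K\tau^{-(q-1)/2}\,\mathbb E_z|\det H|\sim K\tau^{-(q-1)/2}\,\mathbb E_ze^W.\tag{4.11}$$
Consequently, for $|u-u_j|\le\sqrt n$, the expected number of critical pairs $\pm z$ in $\mathcal N^j$ above level $u$ is $(1+o(1))A_j(u)$. Those that are not good contribute $o(A_j(u))$.

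### 4.4 Raising one critical value

Fix a bounded $\Delta$. Let $z^\Delta$ be the image of a typical $z$ under the flow of $\psi/|\psi|^2$ for time $\Delta$, so that $F(z^\Delta)=F(z)+\Delta$. The orthonormal pair $(z/\sqrt n,\psi/|\psi|)$ moves by $O(1/n)$. Carry it to its new position by a product $O_\Delta$ of two plane rotations. Then
$$O_\Delta=I+\frac z{\sqrt n}\wedge\upsilon_1+\frac\psi{|\psi|}\wedge\upsilon_2+O(n^{-2}),\qquad|\upsilon_i|=O(1/n),\tag{4.12}$$
where $u\wedge v=vu^{\mathsf T}-uv^{\mathsf T}$. The rotation $O_\Delta$ maps $\mathbb P_z$ to $\mathbb P_{z^\Delta}$.

**Lemma 4.7.** Pull back the measure (3.2) under $(z,L)\mapsto(z^\Delta,O_\Delta L)$. For typical $z$ of type $j$, its density relative to (3.2) is $e^{-\beta_j\Delta}+o(1)$ with high $\mathbb P_z$-probability. Moreover, uniformly for $|u-u_j|\le\sqrt n/2$,
$$A_j(u+\Delta)/A_j(u)=e^{-\beta_j\Delta}+o(1).$$

*Proof.* The density is the product of the Jacobian of the flow, the ratio of the factors $\tau^{-(q-1)/2}$, and the ratio of the determinants.

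The divergence of $\psi/|\psi|^2$ is $-\lambda a/\tau+O(1/n)$, which converges. Each $\sum_tg(z_t)$ changes at the rate $(n\tau)^{-1}\sum_tg'(z_t)\psi_t$, which also converges because $\mu_z$ converges in $W_2$. Hence the logarithms of the first two factors tend to constant multiples of $\Delta$.

It also follows that $b_t$ changes by $n^{-1}(\Delta\chi(z_t)+o(1))$ for a fixed bounded continuous function $\chi$. All other changes in $O_\Delta^{\mathsf T}B(z^\Delta)O_\Delta$ have bounded rank and norm $O(1/n)$. When $H\succeq2c_0\lambda I$, the change in $\log\det H$ is therefore
$$\Delta\,n^{-1}\operatorname{tr}\big[H^{-1}\big(\operatorname{diag}(\chi(z_t))|L'\big)\big]+o(1).$$
By (R2), this too converges in probability to a constant multiple of $\Delta$.

The density thus tends to $e^{-\beta\Delta}$ for some constant $\beta$. Applying this in both directions of the flow gives $A_j(u+\Delta)/A_j(u)\to e^{-\beta\Delta}$ uniformly. Summing logarithms over an interval of length $\sqrt n/2$ and comparing with (4.7) shows that $\beta=\lim\beta_j$. ∎

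Define $\hat u_j$ by $A_j(\hat u_j)=1$, and put $c_{n,j}=\hat u_j/\sqrt n$. By (4.7), $\hat u_j=u_j+O(\log n)$. For bounded $x$,
$$A_j(\hat u_j+x/\beta_j)\to e^{-x}.\tag{4.13}$$

### 4.5 The second moment

**Lemma 4.8.** Fix $x$, and let $N_j(x)$ count the good pairs $\pm z$ of type $j$ with $F\ge\hat u_j+x/\beta_j$. Then
$$\limsup\mathbb E\,N_j(x)(N_j(x)-1)\le e^{-2x}.$$
With high probability, any two distinct non-antipodal points counted, of either type, have overlap $o(1)$ and asymptotically orthogonal gradients.

*Proof.* **Step 1: smoothing.** Fix a small $\eta>0$. The Hessian of $F$ is $O(1)$-Lipschitz. Around two good points, take balls whose radius is a large multiple of $\eta$. For $|\eta_1|,|\eta_2|\le\eta$, the field $\mathbf v$ points inward on the boundary of each ball, so it has a zero in their product. Distinct pairs give distinct zeros.

At such a zero, the values of $F$ have dropped by $O(\eta^2)$, and the negative Hessians $H_i$ on $L\cap S$ satisfy $H_i\succeq c_0\lambda I$. Also $|r|\le2r_0$, $|R|\le2/3$, and both points are typical with doubled constants. Let $G$ be the indicator of these conditions and of $|\eta_i|\le\eta$. The expected number of ordered good pairs is at most $(2\eta)^{-2}$ times (3.3).

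The vectors $-e_i$ are the partial gradients of the geodesic distance. Hence $-\nabla\mathbf v$ differs from $H_1\oplus H_2$ by a matrix of norm $O(\eta/\sqrt n)$, whose diagonal blocks have norm $O(\eta|r|/\sqrt n)$. The inequality $|\det(I+A)|\le\exp(\operatorname{tr}A+\frac12\|A\|_{\rm HS}^2)$ gives
$$|\det\nabla\mathbf v|\le\exp\big(W_1+W_2+O(\eta\sqrt n|r|+\eta^2)\big),\qquad W_i=\operatorname{tr}\log_*H_i.$$
The laws $\mathbb P_{12}$ and $\mathbb P_{z^i}$ can be coupled by a rotation acting in a bounded number of dimensions. By (R1) and (R4), the ratio
$$\mathcal D=\frac{\mathbb E_{12}e^{W_1+W_2}}{\mathbb E_{z^1}e^W\,\mathbb E_{z^2}e^W}$$
is therefore bounded. By (4.11), it remains to estimate
$$(2\eta)^{-2}\,\mathbb E\big[w(z^1)w(z^2)\,Q\,\mathcal D\,e^{O(\eta\sqrt n|r|+\eta^2)};\ |\eta_1|,|\eta_2|\le\eta\big],\tag{4.14}$$
with the above restrictions on $z^1,z^2$.

**Step 2: large overlaps.** Fix cells $y_1,y_2$ as in (4.8). At the levels considered, $e^{q\Theta(y_i)}\le n^{O(1)}$. Let
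$$\hat\psi_i(x)=\tau^{-1/2}\Big(\varphi_\theta'(x)-\int\varphi_\theta'\,d\nu_{y_i}-\rho x\Big),$$
with $\theta,\rho,\tau$ evaluated at $y_i$. Then $nR=\sum_t\hat\psi_1(z_t^1)\hat\psi_2(z_t^2)+O(1)$.

In $L^2(\gamma)$, the function $D_{y_i}-1$ has norm $O(\lambda)$ and is orthogonal to $1,x,x^2$. The function $\hat\psi_iD_{y_i}$ is orthogonal to $1,x$. Since $D_{y_i}\le Ce^{C\lambda x^2}$, Mehler's formula gives, for $|s|\le c$,
$$\int D_{y_1}(x)D_{y_2}(x')\,e^{s\hat\psi_1(x)\hat\psi_2(x')}d\gamma_r\le1+C(\lambda^2|r|^3+|s|r^2+s^2).$$
By (3.4), $Q$ times the density of $r$ is at most $n^{O(1)}e^{q(R^2-r^2/2)}$. Fix $R$ to within $1/n$, and apply (3.1) and Chernoff's bound with $s=2\lambda^2R$. Apart from the factor $e^{O(\eta\sqrt n|r|)}$, the contribution to (4.14) is at most
$$n^{O(1)}\exp\big\{q\big(-\tfrac12r^2-R^2+C(|r|^3+|R|r^2+\lambda^2R^2)\big)\big\}\le n^{O(1)}e^{-q(r^2+R^2)/4}.$$
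The last inequality determines the choice of $r_0$. Pairs with $n(r^2+R^2)>\log^2n$ thus contribute $o(1)$. This proves the second assertion.

**Step 3: small overlaps.** The weight $w$ and the one-point restrictions are invariant under permutations. We may therefore fix $z^1,z^2$ and average over a uniform permutation of the coordinates of $z^2$. Put
$$X_1=\sqrt n\,r,\qquad X_2=\sqrt n\,R,\qquad X_3=\eta_1/\sqrt{\tau_1},\qquad X_4=\eta_2/\sqrt{\tau_2}.$$
Up to negligible errors, these are $\sqrt n$ times the four inner products between the centered orthonormal pairs $(z^i/\sqrt n,\psi^i/|\psi^i|)$, $i=1,2$.

Formula (3.6) applies to every unit linear combination of these four statistics, with $\epsilon=O(n^{-1/2}\log^2n)$. Hence $(X_1,\dots,X_4)$ converges to a standard normal vector. Using finitely many directions, we also get, for each $\epsilon'>0$,
$$\mathbb P(X_1^2+X_2^2\ge s^2)=O(e^{-(1-\epsilon')s^2/2}),\qquad s\le\log n.$$
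In the range $X_1^2+X_2^2\le\log^2n$, formula (3.4) reads
$$Q=(2\pi+o(1))\,e^{O(\eta^2)}\sqrt{\tau_1\tau_2}\cdot\lambda e^{(1-\lambda^2)X_1^2/2}\cdot\sqrt{1-\lambda^2}\,e^{\lambda^2X_2^2/2}.$$
The tail bound gives uniform integrability, since $0<\lambda<1$. The last two factors have Gaussian expectation exactly one. The limiting probability that $|\eta_1|,|\eta_2|\le\eta$ is $(2\eta)^2(1+O(\eta^2))/(2\pi\sqrt{\tau_1\tau_2})$.

If $\mathcal D\to1$ in probability, the average of the factor multiplying $w(z^1)w(z^2)$ in (4.14) is therefore at most $1+O(\eta)+o(1)$. The lemma then follows from (4.13), on dividing by four for the antipodes and letting $\eta\to0$.

**Step 4: the determinants.** Under the random permutation, the joint empirical law of $(z^1,z^2)$ converges in probability, in $W_2$, to the product of its marginals. So (R3) applies to $\operatorname{tr}\log_*(B(z^i)|L'')$, $i=1,2$. By (R4) and (R1), adding the direction $e_i$ changes each trace by an asymptotically deterministic amount.

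Thus $W_1,W_2$, once centered, are asymptotically independent and normal, with the same variances as under $\mathbb P_{z^1},\mathbb P_{z^2}$. By (R1) their exponential moments converge. To conclude that $\mathcal D\to1$, it suffices to show that $\mathbb E_{12}W_i-\mathbb E_{z^i}W\to0$.

Take $i=1$, $T=T_{z^1}$ and $B=B(z^1)$, and let $\nu$ be the limit of $\mu_{z^1}$. For an orthonormal pair $(e,e')$ in $T$, put
$$M(e,e';B)=\mathbb E\operatorname{tr}\log_*\big(B|(\mathbb Re\oplus U)\big),$$
where $U$ is uniform of dimension $q-2$ in $T\cap\{e,e'\}^\perp$. Then $\mathbb E_{12}W_1=M(e,e';B)+o(1)$ for a pair within $o(1)$ of $(z^2/\sqrt n,\psi^2/|\psi^2|)$. On the other hand, $\mathbb E_{z^1}W$ is the average of $M$ over a uniform pair.

For an interval $I$, restrict all vectors to the block $\{t:z_t^1\in I\}$. For both kinds of pair, in probability, the restrictions of $e,e'$ have limiting Gram matrix $\nu(I)I_2$. They are also asymptotically orthogonal to the span of the restrictions of $\mathbf 1$, $z^1$ and the columns of $\Phi$. Here we use that $1,x,\varphi_1',\dots,\varphi_k'$ are linearly independent on $I$, by analyticity.

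Partition $\mathbb R$ into finitely many intervals on which $\varphi''$ oscillates by at most $\epsilon$. Obtain $B^\epsilon$ from $B$ by making $b_t$ constant on each block. There is an orthogonal map that preserves the blocks, fixes the spans just described, and carries one pair to within $o(1)$ of the other. It preserves $T$ and commutes with $B^\epsilon$.

By (R4), the two values of $M(\cdot\,;B^\epsilon)$ therefore differ by $o(1)$. By (R4) again, the difference of the two values of $M$ is bounded and Lipschitz in the matrix. For $B$ it is thus $O(\epsilon)+o(1)$. Letting $\epsilon\to0$ completes the proof. ∎

### 4.6 The Poisson limit

Let $\mathcal X_n$ be the point process of the values $\beta_j(F-\hat u_j)$ at the good pairs $\pm z$, marked by type. By Lemma 4.1 and (4.11), with high probability it contains all critical values above any fixed level. By (4.13) and Lemma 4.8, it is tight and its counts are bounded in $L^2$.

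Let $\mathcal X$ be a subsequential limit. Each type $\mathcal X_j$ has intensity $e^{-x}dx$, and
$$\operatorname{Var}\mathcal X_j[x,\infty)\le e^{-x}.\tag{4.15}$$

Apply the map of Lemma 4.7 at a good point $z$, and let $z'\ne\pm z$ be another good point. Criticality gives $\langle\psi(z),z'\rangle=\langle\psi(z'),z\rangle=0$. Let $r$ be their overlap and $R$ the cosine of the angle between their gradients. By (4.12) and Lemma 4.8,
$$F(O_\Delta z')-F(z')=O(|r|+|R|+1/n)=o(1).$$
The gradient on $O_\Delta L\cap S$ at $O_\Delta z'$ is $O(n^{-1/2})$, and the Hessian there is uniformly negative. So $z'$ moves to a local maximum whose value differs by $o(1)$. The same holds for the inverse map.

The exceptional configurations have mass $o(1)$ under (3.2), by uniform integrability of the counts. By Lemma 4.7, so do their preimages. Thus the map shifts one point of $\mathcal X_n$ and leaves the others asymptotically unchanged.

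Let $\chi$ and $g\ge0$ be continuous with compact support, and put $G(\mathcal X)=\exp(-\int g\,d\mathcal X)$. Lemma 4.7 with $\Delta=s/\beta_j$ gives, in the limit,
$$\mathbb E\sum_{x\in\mathcal X_j}\chi(x)G(\mathcal X-\delta_x)=e^{-s}\,\mathbb E\sum_{x\in\mathcal X_j}\chi(x+s)G(\mathcal X-\delta_x).$$
Hence the reduced Campbell measure is the product of $e^{-x}dx$ and a measure on configurations.

It follows that, given the number of points of each type in $[-M,\infty)$, these points are independent with density $e^{-x-M}$. By (4.15), $e^{-M}\mathcal X_j[-M,\infty)\to1$ in probability as $M\to\infty$. The Poisson limit of binomial processes shows that the $\mathcal X_j$ are independent Poisson processes. Since $\beta_j(F-\hat u_j)=m_j\sqrt q\,(\sqrt{I_n}-c_{n,j})$, this proves (i).

By Lemma 4.1, $\Lambda(u/\sqrt n)=\sum_jA_j(u)+o(1)$ uniformly for $u\ge(f_*-\delta_0)\lambda n$. Each $A_j$ is nonincreasing, because $w>0$ on $\mathcal N$. By (4.13), therefore,
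$$\exp(-A_j(u))-\exp\big(-e^{-\beta_j(u-\hat u_j)}\big)\to0$$
uniformly in $u$. Together with (i), this proves (ii). ∎

## 5 Proofs of the remaining results

### 5.1 Proof of Theorem 2.3

Sections 4.1 and 4.2 use only (A1) and (A2). Take $\delta_1<\delta_0$, and $\lambda$ so small that $f_+>f_*-\delta_1/2$. Then
$$\Lambda\big((f_*-\delta_1)\sqrt q\big)\ge A_+(u_+-\sqrt n)-o(1)\to\infty.$$

Taking $s=\sigma_\theta$ and $\mathsf m=m_\theta$ in (3.5) gives $\mathcal P(\xi_\theta)\le f_\theta$. This is less than $f_*$ unless $\theta=\pm\theta_*$. For $\theta_*$, let $r$ be as in the hypothesis, and take $s=\sigma$ and $\mathsf m=m+\epsilon\mathbf 1_{[r,1]}$. The second derivative of $J(\kappa t)/J(\kappa)$ is $(\sigma+m(1-t))^{-2}$. The derivative of the right side of (3.5) at $\epsilon=0$ is therefore
$$J(\kappa r)/J(\kappa)-\xi(r)<0.$$
These upper bounds are continuous in $\theta$, so compactness gives $\sup_\theta\mathcal P(\xi_\theta)<f_*$.

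The proof of Lemma 4.4 applies to $L$ itself: omit $z$ and $\psi$, and take $G=\varphi_\theta(v)$ with $\theta$ in a fine net. With high probability it gives $\max_{L\cap S}f\le\sup_\theta\mathcal P(\xi_\theta)+C\lambda^{1/4}$. This is below $f_*-\delta_1$ when $\delta_1$ and $\lambda$ are small. ∎

### 5.2 Proof of Proposition 2.1

Fix any unit vector $\theta$ and omit it from the notation. Let $T$ have density proportional to $t/(1-\kappa t)$ on $[0,1]$, and put $Y=\kappa T/(1-\kappa T)$. Then
$$\frac{J(\kappa r)}{J(\kappa)}=r^2\,\mathbb E\frac1{1+Y(1-r)},\qquad\mathbb EY=p-2.$$
By Jensen's inequality, this function strictly exceeds
$$\chi(r)=\frac{r^2}{1+(p-2)(1-r)}$$
on $(0,1)$. Its second derivative at 1, which is $\sigma^{-2}$, strictly exceeds $\chi''(1)$. Since $\xi$ and $\chi$ agree to first order at 1, both (A2) and (A3) follow once we show that $\xi\le\chi$ on $[0,1]$.

The power series $\xi(r)/r^3$ has nonnegative coefficients. Its first two derivatives at 1 are $p-3$ and $d-6p+12$, and the latter is at most $2(p-2)$ by hypothesis. With $s=1-r$, Taylor's formula gives
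$$\frac{\xi(r)}{r^3}\le1-(p-3)s+(p-2)s^2=2-\frac{r^3}{\chi(r)}\le\frac{\chi(r)}{r^3}.\qquad∎$$
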